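\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\EX}{\operatorname{EX}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\spn}{\operatorname{span}}
\begin{document}

\title{The Complexity of Agreeing on the Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesians who keep telling each other their opinions will soon agree. But how
long does it take before they are \emph{right}? Suppose $N$ agents hold
conditionally independent evidence about a yes-or-no question, and repeatedly
announce their probabilities to their neighbors in an undirected network of
diameter $d$. It is known that they eventually reach the opinion they would
have formed by pooling their evidence. To our knowledge, bounds on the time
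this takes in a general network were available only for Gaussian evidence.

We show that $\widetilde{O}(\sqrt{Nd}/\varepsilon)$ rounds bring every agent
within $\varepsilon$ of the pooled opinion, for every network and every
distribution of evidence. The time is therefore at most linear in the number of
agents. Messages of $O(\log(N/\varepsilon))$ bits suffice, and the guarantee
survives when the agents have arbitrary side information. In that generality we
prove a matching lower bound, up to a factor $\log^{2}(1/\varepsilon)$. We also
obtain two tight bounds that need no independence at all. Agents at distance
$d$ agree within $\varepsilon$ after order $d/\varepsilon^{2}$ rounds, and
every agent's regret against any additive predictor falls like $1/T^{2}$ in the
number of rounds $T$.
\end{abstract}

\section{Introduction}

Much of what we believe, we believe because other people do. We seldom see
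their evidence. We hear only their conclusions, which they reached partly by
listening to others, and perhaps to us. It is easy to imagine how this could go
wrong. One piece of evidence could travel around a cycle and be counted many
times, while another never leaves the corner of the network where it was found.

Would perfectly rational people do any better? They would at least agree.
Aumann \cite{aumann} proved that Bayesians with a common prior cannot have
common knowledge of differing opinions. Geanakoplos and Polemarchakis \cite{gp}
showed that two of them reach agreement by taking turns announcing their
opinions, and Parikh and Krasucki \cite{pk} extended this to networks. Aaronson
\cite{aaronson} then asked how long the conversation takes. He found that
approximate agreement comes quickly, however much the agents know.

Aaronson deliberately left aside whether the common opinion is any good, and in
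general it need not be. If Alice and Bob each hold a random bit, they agree at
once that the parity is a toss-up. In the basic model of social learning,
though, the agents' signals are independent conditioned on the truth. For that
model Mossel, Sly, and Tamuz \cite{mst} showed that once opinions are common
knowledge, they equal the posterior given \emph{all} the signals. In the limit,
nothing is lost and nothing is counted twice.

This theorem invites the objection that Aaronson raised about Aumann's: the
limit might be too far away to matter. Indeed, the exact consensus argument
gives only a bound that grows with the number of possible states of the world,
which is exponential in the number of agents even if each holds one bit.

Quantitative results are known in special cases. For Gaussian estimation,
Mossel, Olsman, and Tamuz \cite{mot}, building on DeMarzo, Vayanos, and Zwiebel
\cite{dvz}, proved exact convergence in $2Nd$ rounds, and asked whether that
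bound can be improved. Their proof counts dimensions, and so depends on all
opinions being linear in the signals. Kong and Schoenebeck \cite{ks} and
Frongillo, Neyman, and Waggoner \cite{fnw} showed that approximate agreement
implies approximate accuracy for suitable priors when all announcements are
public. Deshpande, Mossel, and Sohn \cite{dms} studied the limiting behavior of
networked agents who announce samples from their posteriors. None of these
results gives a rate for general signals on a general network.

\subsection{Summary of Results}

We study the \emph{standard protocol}, in which every agent tells all of its
neighbors its current expectation in every round. Agents who were free to
design their own protocol could simply add up log-likelihood ratios along a
spanning tree. Our question is what happens when nobody designs anything, and
everyone just says what they think.

Section \ref{AGREE} concerns agreement. We show that the disagreements across a
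single edge, at different times, are \emph{orthogonal} random variables. It
follows that two agents at distance $d$ fail to $(\varepsilon,\delta)$-agree in
only $O(d/(\delta\varepsilon^{2}))$ rounds. For comparison, Aaronson's
spanning-tree protocol, which also covers directed graphs, was shown to need
$O(d^{2}/(\delta\varepsilon^{2}))$ sweeps through the network.

Section \ref{TRUTH} concerns accuracy. Theorem \ref{additive} says that, for
any prior, the agents catch up with any predictor of the form
$H_{1}(X_{1})+\cdots+H_{N}(X_{N})$ at the rate $1/T^{2}$. Our main result,
Theorem \ref{main}, deduces that conditionally independent signals are pooled
to within $\varepsilon$ after
\[
O\left(  \frac{\sqrt{Nd}}{\varepsilon}\log^{2}\frac{1}{\varepsilon}\right)
\]
rounds. The signals can be weak or conclusive, discrete or continuous, and
different for every agent.

The closest precedents for Theorem \ref{additive} come from machine learning.
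Collina et al.\ \cite{collab} showed that two agents who exchange predictions
compete with the best bounded linear function of their joint features. Kearns,
Roth, and Ryu \cite{krr} obtained regret of order $1/\sqrt{D}$ for linear
learners on a directed acyclic graph of depth $D$, and that rate is optimal in
their model \cite{pal,bateni}. Like those authors, we test one agent's error
against another agent's features by telescoping along a path. What is new is
that we add up these tests over many rounds before taking norms. Since
conversation goes both ways, the errors then cancel.

Section \ref{LOWER} gives matching lower bounds for all three results. The
lower bound for Theorem \ref{main} gives the agents side information about one
another's signals, and we do not know whether it holds without that. We should
also say that we do not settle Aaronson's question of how many bits two agents
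need when they may use an arbitrary protocol. Section \ref{OPEN} lists these
and other open problems.

\section{Preliminaries}

Let $G$ be a connected undirected graph of diameter $d$, whose $N\geq2$
vertices are the agents. They share a prior and want to estimate a random
variable $f\in[0,1]$. Agent $i$ starts out knowing a random variable $X_{i}$.
We do not require the state space to be finite. At time $t=0,1,2,\ldots$, agent
$i$'s knowledge and expectation are
\[
\mathcal{F}_{i,t}=\sigma\left(  X_{i},\ E_{j,s}:j\text{ adjacent to }i,\ s<t\right)
,\qquad E_{i,t}=\EX[f\mid\mathcal{F}_{i,t}].
\]
Following \cite{aaronson}, agents $i$ and $j$ \emph{$(\varepsilon,\delta)$-agree}
at time $t$ if $\Pr[|E_{i,t}-E_{j,t}|>\varepsilon]\leq\delta$. For random
variables we write $\langle U,V\rangle=\EX[UV]$ and
$\Vert U\Vert^{2}=\EX[U^{2}]$.

We will measure accuracy mainly by logarithmic loss. Let
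$\phi(p)=-p\ln p-(1-p)\ln(1-p)$, and put
\[
\Lambda(\mathcal{F})=\EX\left[  \phi(\EX[f\mid\mathcal{F}])\right]
,\qquad\Lambda_{i,t}=\Lambda(\mathcal{F}_{i,t}).
\]
If $f$ is Boolean, then $\Lambda_{i,t}$ is the entropy of $f$ given everything
agent $i$ knows. The following facts are standard.

\begin{proposition}
\label{basic}Let $\mathcal{G}\subseteq\mathcal{F}$, and let
$P=\EX[f\mid\mathcal{F}]$ and $Q=\EX[f\mid\mathcal{G}]$. Then
\[
\Vert P\Vert^{2}-\Vert Q\Vert^{2}=\Vert P-Q\Vert^{2}\leq\tfrac{1}{2}\left(
\Lambda(\mathcal{G})-\Lambda(\mathcal{F})\right)  .
\]
Moreover, if $j$ is equal or adjacent to $i$, then
$\Vert E_{j,t+1}\Vert\geq\Vert E_{i,t}\Vert$ and
$\Lambda_{j,t+1}\leq\Lambda_{i,t}$.
\end{proposition}

\begin{proof}
The equality holds because $\EX[P\mid\mathcal{G}]=Q$. Since
$\phi^{\prime\prime}\leq-4$, the function $\phi(p)+2p^{2}$ is concave, and
Jensen's inequality gives the bound. For the last statement, note that
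$\sigma(E_{i,t})\subseteq\mathcal{F}_{j,t+1}$ and
$\EX[f\mid E_{i,t}]=E_{i,t}$.
\end{proof}

\subsection{Miscellany}

We will use two elementary inequalities, valid for $p\in[0,1]$ and
$z\in\mathbb{R}$:
\begin{equation}
\phi(p)\leq2\sqrt{p(1-p)},\qquad\phi(p)+pz\leq\ln(1+e^{z}). \label{elem}
\end{equation}
The first comes from applying $\ln(1+x)\leq\sqrt{x}$ to each term of $\phi$.
For the second, maximize the left side over $p$. All constants hidden by
asymptotic notation are absolute.

\section{Time to Agreement\label{AGREE}}

Everything in this paper rests on the following lemma. Informally, neighbors
never have the same argument twice.

\begin{lemma}
\label{edge}Let $i$ and $j$ be adjacent, and let $D_{t}=E_{i,t}-E_{j,t}$. Then
$D_{0},D_{1},\ldots$ have mean zero and are pairwise orthogonal. Furthermore
$\sum_{t\geq0}\Vert D_{t}\Vert^{2}\leq\Var f$, and for all $t\geq0$ and
$\tau\geq1$,
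\[
\left\Vert D_{t+1}+\cdots+D_{t+\tau}\right\Vert ^{2}\leq\Vert E_{i,t+\tau+1}
\Vert^{2}-\Vert E_{i,t}\Vert^{2}.
\]
\end{lemma}

\begin{proof}
We adapt Aaronson's device of an outside observer, and station one on this edge
alone. Her knowledge is $\mathcal{C}_{t}=\sigma(E_{i,s},E_{j,s}:s<t)$, and her
expectation is $M_{t}=\EX[f\mid\mathcal{C}_{t}]$. Both agents know everything
she does, so
\[
\EX[E_{i,t}\mid\mathcal{C}_{t}]=\EX[E_{j,t}\mid\mathcal{C}_{t}]=M_{t}.
\]
Thus $\EX[D_{t}\mid\mathcal{C}_{t}]=0$. Since $D_{t}$ is
$\mathcal{C}_{t+1}$-measurable, the $D_{t}$ are martingale differences, and
hence orthogonal.

Now let $u=E_{i,t}-M_{t}$ and $v=M_{t+1}-M_{t}$. The variable $u$ is measurable
with respect to both $\mathcal{C}_{t+1}$ and $\mathcal{F}_{i,t}$, so
\[
\langle u,v\rangle=\langle u,f-M_{t}\rangle=\langle u,u\rangle.
\]
Equivalently, $\Vert u-v/2\Vert=\Vert v\Vert/2$. The same holds for agent $j$,
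so both expectations lie on one sphere of diameter $\Vert v\Vert$. Therefore
\[
\Vert D_{t}\Vert^{2}\leq\Vert v\Vert^{2}=\Vert M_{t+1}\Vert^{2}-\Vert
M_{t}\Vert^{2}.
\]
Summing over all $t$ gives at most $\Var f$. Summing from $t+1$ to $t+\tau$
gives $\Vert M_{t+\tau+1}\Vert^{2}-\Vert M_{t+1}\Vert^{2}$. To finish, apply
Proposition \ref{basic} to the inclusions
$\mathcal{C}_{t+\tau+1}\subseteq\mathcal{F}_{i,t+\tau+1}$ and
$\sigma(E_{i,t})\subseteq\mathcal{C}_{t+1}$.
\end{proof}

For agents at distance $k$, the triangle inequality would now bound the total
squared disagreement by $k^{2}\Var f$. But the disagreements along a path
cannot keep lining up. Their sum is the difference of two slowly changing
opinions, whereas each of them points in a new direction every round.

\begin{theorem}
\label{agree}For every prior, if agents $i$ and $j$ are at distance $k\geq1$,
then
\[
\sum_{t\geq0}\Vert E_{i,t}-E_{j,t}\Vert^{2}\leq9k\Var f.
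\]
In particular, they $(\varepsilon,\delta)$-agree in all but at most
$9k/(4\delta\varepsilon^{2})$ rounds.
\end{theorem}

\begin{proof}
For a sequence $U=(U_{t})_{t\geq0}$ of random variables, let
$\Vert U\Vert_{\ast}^{2}=\sum_{t}\Vert U_{t}\Vert^{2}$. Cut time into blocks of
$k$ rounds, and let $\overline{U}$ be obtained from $U$ by replacing each term
with the average over its block. Write $V=\Var f$.

If $D$ is the sequence of disagreements across an edge, then orthogonality
gives $\Vert\overline{D}\Vert_{\ast}^{2}=\Vert D\Vert_{\ast}^{2}/k\leq V/k$.
Adding along a shortest path, we get
$\Vert\overline{E_{i}}-\overline{E_{j}}\Vert_{\ast}\leq\sqrt{kV}$. Next, if $s$
and $t$ lie in the same block, then $\Vert E_{i,t}-E_{i,s}\Vert^{2}$ is at most
the increase of $\Vert E_{i,\cdot}\Vert^{2}$ over that block. These increases
add up to at most $V$, so
$\Vert E_{i}-\overline{E_{i}}\Vert_{\ast}^{2}\leq kV$, and likewise for $j$.
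Hence $\Vert E_{i}-E_{j}\Vert_{\ast}\leq3\sqrt{kV}$.

Finally $V\leq1/4$, and each round without $(\varepsilon,\delta)$-agreement
contributes more than $\delta\varepsilon^{2}$ to the sum.
\end{proof}

\section{Time to Accuracy\label{TRUTH}}

\subsection{Additive Predictors}

Call $H=H_{1}+\cdots+H_{N}$ an \emph{additive predictor} if each $H_{i}$ is a
square-integrable function of $X_{i}$. No agent need be able to evaluate $H$.
If we read $H$ as a guess at the log-odds, then its logarithmic loss is
\[
L(H)=\EX\left[  \ln(1+e^{H})-fH\right]  \geq0.
\]
The time needed to catch up with $H$ will depend on how much of it has to cross
each edge. For a set $S$ of agents, let $H_{S}=\sum_{i\in S}H_{i}$. Given a
rooted spanning tree of $G$ and an edge $e$ of the tree, let $S_{e}$ be the set
of agents that $e$ separates from the root. We say $H$ has \emph{load at most}
$W$ if every agent is the root of some spanning tree with
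\[
\sum_{e}\sqrt{\Var H_{S_{e}}}\leq W.
\]

\begin{theorem}
\label{additive}For every prior, every additive predictor $H$ of load at most
$W$, where $W\geq1$, every agent $r$, and every $T>d$,
\[
\Lambda_{r,T}\leq L(H)+\frac{18W^{2}}{(T-d)^{2}}\qquad\text{and}\qquad\Vert
f-E_{r,T}\Vert^{2}\leq\Vert f-H\Vert^{2}+\frac{144W^{2}}{(T-d)^{2}}.
\]
\end{theorem}

\begin{proof}
We begin with logarithmic loss. Let $x_{i,t}=\Lambda_{i,t}-L(H)$ be agent $i$'s
regret, and let $x_{t}=\max_{i}x_{i,t}$. We can assume $x_{r,T}>0$. By
Proposition \ref{basic}, it follows that $x_{i,t}>0$ for every $i$ and every
$t\leq T-d$.

Fix any agent $i$, together with its spanning tree. For an edge $e$ of the
tree, let $D_{e,s}$ be the child's expectation minus the parent's at time $s$.
By the second inequality in (\ref{elem}),
\begin{equation}
x_{i,s}\leq\langle f-E_{i,s},H\rangle=\sum_{j}\langle E_{j,s}-E_{i,s}
,H_{j}\rangle=\sum_{e}\langle D_{e,s},H_{S_{e}}-\EX H_{S_{e}}\rangle.
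\label{test}
\end{equation}
The first equality holds because agent $j$ knows $H_{j}$. For the second, we
telescope along the path from $j$ to $i$, and use $\EX D_{e,s}=0$.

The point is that $H_{S_{e}}$ does not depend on $s$, so we can sum over time
before applying Cauchy--Schwarz. Suppose $t+\tau+1\leq T-d$, and let $j$ be an
endpoint of $e$. By Lemma \ref{edge} and Proposition \ref{basic},
\[
\left\Vert \sum_{s=t+1}^{t+\tau}D_{e,s}\right\Vert ^{2}\leq\frac
{x_{j,t}-x_{j,t+\tau+1}}{2}\leq\frac{x_{t}}{2}.
\]
Sum (\ref{test}) over the same values of $s$. Since $x_{i,s}$ is nonincreasing
in $s$ and $i$ was arbitrary,
\begin{equation}
x_{t+\tau+1}\leq\frac{W}{\tau}\sqrt{\frac{x_{t}}{2}}. \label{rec}
\end{equation}

We claim that $x_{n}\leq18W^{2}/n^{2}$ for $1\leq n\leq T-d$. For $n\leq5$ this
holds because $x_{n}\leq\ln2<18/25$. For $n\geq6$, take
$t=\lfloor n/2\rfloor$ and $\tau=n-1-t$, so that
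$t\tau\geq n(n-2)/4\geq n^{2}/6$. By (\ref{rec}) and induction,
\[
x_{n}\leq\frac{3W^{2}}{t\tau}\leq\frac{18W^{2}}{n^{2}}.
\]
Since $x_{r,T}\leq x_{T-d}$, the first bound follows.

For squared loss, let $x_{i,s}=\Vert f-E_{i,s}\Vert^{2}-\Vert f-H\Vert^{2}$
instead. By convexity,
\[
x_{i,s}\leq2\langle f-E_{i,s},H-E_{i,s}\rangle=2\langle f-E_{i,s},H\rangle.
\]
The same steps give $x_{t+\tau+1}\leq2W\sqrt{x_{t}}/\tau$, and the same
induction gives $x_{n}\leq144W^{2}/n^{2}$.
\end{proof}

\subsection{Conditionally Independent Signals}

Now let $f\in\{0,1\}$, and suppose each agent's knowledge $X_{i}$ includes a
\emph{signal} $Y_{i}$, where $Y_{1},\ldots,Y_{N}$ are independent conditioned
on $f$. Anything else in $X_{i}$ is \emph{side information}, about which we
assume nothing. The usual model of social learning is the case $X_{i}=Y_{i}$.
Let
\[
P^{\ast}=\Pr[f=1\mid Y_{1},\ldots,Y_{N}],\qquad\Lambda^{\ast}=\EX[\phi
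(P^{\ast})]
\]
be the pooled posterior and its loss.

The log-odds of $P^{\ast}$ are already additive. However, their load can be
enormous or even infinite, either because single signals are very strong or
because there are many signals. The next lemma shows that we can trim away the
excess at little cost.

\begin{lemma}
\label{trim}Let $0<\eta\leq1/2$ and $B=\ln(2/\eta)$. There is an additive
predictor $H$ with $L(H)\leq\Lambda^{\ast}+\eta$ and load at most
$54B^{2}\sqrt{Nd}$.
\end{lemma}

\begin{proof}
Let $\pi_{b}=\Pr[f=b]$. We can assume $\pi_{0},\pi_{1}>0$, since otherwise a
constant $H$ works. Let $p_{i}^{0},p_{i}^{1}$ be the conditional densities of
$Y_{i}$ with respect to a common measure. Write $\EX_{b}$ and $\Pr_{b}$ for
conditioning on $f=b$, and put
\[
\ell_{i}=\ln\frac{p_{i}^{1}}{p_{i}^{0}}\in[-\infty,\infty],\qquad u_{i}
=\frac{1}{2}\int\left(  \sqrt{p_{i}^{0}}-\sqrt{p_{i}^{1}}\right)  ^{2}
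=1-\int\sqrt{p_{i}^{0}p_{i}^{1}}.
\]

First we discard signals that are not needed. If $\sum_{i}u_{i}\leq B$, let $A$
be the set of all agents. Otherwise choose $A$ with
$B<\sum_{i\in A}u_{i}\leq B+1$, which is possible since $u_{i}\leq1$. In both
cases $\sum_{i\in A}u_{i}\leq2B$, because $B>1$. Let $P_{A}$ be the posterior
given the signals in $A$. In the first case $P_{A}=P^{\ast}$. In the second,
(\ref{elem}) gives
\[
\EX[\phi(P_{A})]\leq2\EX\sqrt{P_{A}(1-P_{A})}=2\sqrt{\pi_{0}\pi_{1}}
\prod_{i\in A}(1-u_{i})\leq e^{-B}.
\]
So in either case $\EX[\phi(P_{A})]\leq\Lambda^{\ast}+\eta/2$.

Next we clip. Let $K=2B+4\leq6B$. For $i\in A$, let $h_{i}$ be the point of
$[-K,K]$ nearest to $\ell_{i}(Y_{i})$, and set
\[
H=\ln(\pi_{1}/\pi_{0})+\sum_{i\in A}h_{i}.
\]
The constant term can be assigned to any agent. Observe that
\[
\left(  \sqrt{p_{i}^{0}}-\sqrt{p_{i}^{1}}\right)  ^{2}=\max\{p_{i}^{0}
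,p_{i}^{1}\}\left(  1-e^{-|\ell_{i}|/2}\right)  ^{2},
\]
and that $1-e^{-|\ell_{i}|/2}\geq|h_{i}|/(2K)$ by concavity. Hence for
$b\in\{0,1\}$,
\begin{equation}
\EX_{b}[h_{i}^{2}]\leq8K^{2}u_{i},\qquad\Pr\nolimits_{b}[|\ell_{i}|>K]\leq
8u_{i}. \label{moments}
\end{equation}

To bound the cost of clipping, condition on $f=0$. Then
$e^{h_{i}}\leq e^{\ell_{i}}+z_{i}$, where $z_{i}=e^{-K}$ if $\ell_{i}<-K$ and
$z_{i}=0$ otherwise. The loss of $H$ is $\ln(1+e^{H})$, and that of $P_{A}$ is
$\ln(1+\frac{\pi_{1}}{\pi_{0}}\prod_{i\in A}e^{\ell_{i}})$. So the first
exceeds the second by at most
\[
\frac{\pi_{1}}{\pi_{0}}\left(  \prod_{i\in A}(e^{\ell_{i}}+z_{i})-\prod_{i\in
A}e^{\ell_{i}}\right)  .
\]
Expand the product, and use independence together with
$\EX_{0}[e^{\ell_{i}}]\leq1$. The expression in parentheses has expectation at
most
\[
\prod_{i\in A}(1+\EX_{0}z_{i})-1\leq\exp(16Be^{-K})-1\leq e^{-B}.
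\]
Thus the case $f=0$ adds at most $\pi_{1}e^{-B}$ to the overall loss. By
symmetry the case $f=1$ adds at most $\pi_{0}e^{-B}$. Therefore
$L(H)\leq\Lambda^{\ast}+\eta$.

It remains to bound the load. By Cauchy--Schwarz and (\ref{moments}),
\[
|\EX_{1}h_{i}-\EX_{0}h_{i}|\leq\left(  \int h_{i}^{2}\left(  \sqrt{p_{i}^{0}
}+\sqrt{p_{i}^{1}}\right)  ^{2}\right)  ^{1/2}\sqrt{2u_{i}}\leq8Ku_{i}.
\]
Write $u(S)=\sum_{i\in S\cap A}u_{i}\leq2B$. Conditioning on $f$, we find that
\[
\Var H_{S}\leq8K^{2}u(S)+\tfrac{1}{4}\left(  8Ku(S)\right)  ^{2}\leq
40BK^{2}u(S).
\]
Take a shortest-path tree from any root. Each agent belongs to at most $d$ of
the sets $S_{e}$, so $\sum_{e}u(S_{e})\leq2Bd$. Since the tree has fewer than
$N$ edges,
\[
\sum_{e}\sqrt{\Var H_{S_{e}}}\leq\sqrt{N\cdot80B^{2}K^{2}d}\leq54B^{2}
\sqrt{Nd}.
\]
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{main}For all $0<\varepsilon\leq1/2$ there is a
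\[
T=O\left(  \frac{\sqrt{Nd}}{\varepsilon}\log^{2}\frac{1}{\varepsilon}\right)
\]
such that the following holds for every network with $N$ agents and diameter
$d$, all conditionally independent signals, and all side information. For every
agent $i$ and all $t\geq T$,
\[
\Lambda_{i,t}\leq\Lambda^{\ast}+2\varepsilon^{2}.
\]
If there is no side information, or more generally if
$\EX[f\mid X_{1},\ldots,X_{N}]=P^{\ast}$, then also
\[
\Vert E_{i,t}-P^{\ast}\Vert\leq\varepsilon.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{trim} with $\eta=\varepsilon^{2}$, and then Theorem
\ref{additive} with $W=54B^{2}\sqrt{Nd}$ and
$T=d+\lceil\sqrt{18}\,W/\varepsilon\rceil$. Since $d\leq\sqrt{Nd}$, this $T$
has the stated size. For the second claim, apply Proposition \ref{basic} to
$\mathcal{F}_{i,t}\subseteq\sigma(X_{1},\ldots,X_{N})$.
\end{proof}

\subsection{Discretized Messages}

One might suspect that the agents succeed only by smuggling their evidence into
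the low-order digits of their announcements. They do not.

\begin{theorem}
Theorem \ref{main} remains true if the announcements are rounded to
$O(\log(N/\varepsilon))$ bits, and the agents condition only on the rounded
values.
\end{theorem}

\begin{proof}
Round to the nearest multiple of $\rho\leq1$. In Lemma \ref{edge}, let
$\mathcal{C}_{t}$ be generated by the rounded messages, and put
$\widetilde{E}_{i,t}=\EX[E_{i,t}\mid\mathcal{C}_{t+1}]$. This is always within
$\rho$ of $E_{i,t}$. The variables
$\widetilde{D}_{t}=\widetilde{E}_{i,t}-\widetilde{E}_{j,t}$ are again
martingale differences. With $u=\widetilde{E}_{i,t}-M_{t}$ and
$v=M_{t+1}-M_{t}$,
\[
\langle u,v\rangle=\langle u,f-M_{t}\rangle\geq\Vert E_{i,t}-M_{t}\Vert
^{2}-\rho\geq\Vert u\Vert^{2}-\rho.
\]
So $\Vert u-v/2\Vert^{2}\leq\Vert v\Vert^{2}/4+\rho$, and hence
$\Vert\widetilde{D}_{t}\Vert^{2}\leq\Vert v\Vert^{2}+4\rho$.

Also, the expectation of $f$ given only the rounded value of $E_{i,t}$ is
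within $\rho$ of $E_{i,t}$. This has two consequences. First,
$\Vert M_{t+1}\Vert^{2}\geq\Vert E_{i,t}\Vert^{2}-\rho^{2}$, which gives
\[
\Vert D_{t+1}+\cdots+D_{t+\tau}\Vert\leq\left(  \Vert E_{i,t+\tau+1}\Vert
^{2}-\Vert E_{i,t}\Vert^{2}\right)  ^{1/2}+5\tau\sqrt{\rho}.
\]
Second, $\Lambda_{j,t+1}\leq\Lambda_{i,t}+2\sqrt{\rho}$ for adjacent $i,j$,
since $|\phi(p)-\phi(q)|\leq\phi(|p-q|)\leq2\sqrt{|p-q|}$.

Now repeat the proof of Theorem \ref{additive} with
$x_{i,t}=\Lambda_{i,t}-L(H)-5W\sqrt{\rho}$. If some $x_{i,T-d}\leq0$, then
every $x_{r,T}\leq2d\sqrt{\rho}$. Otherwise (\ref{rec}) holds as before. So the
bound on $\Lambda_{r,T}$ increases by at most $(5W+2d)\sqrt{\rho}$. This is at
most $\varepsilon^{2}/2$ for some $\rho=(\varepsilon/N)^{O(1)}$, and doubling
$T$ makes up for it.
\end{proof}

\section{Lower Bounds\label{LOWER}}

Our examples are Gaussian, which turns the conversation into linear algebra.
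Let $f$ be a uniformly random bit. Fix a vector $g$ in a Euclidean space, and
let $Z$ equal $(2f-1)g$ plus standard Gaussian noise. Say an agent \emph{knows}
a subspace $V$ if it observes $v\cdot Z$ for all $v\in V$. Its log-odds are
then $2(\Pi_{V}g)\cdot Z$, where $\Pi_{V}$ is orthogonal projection. We say the
agent \emph{announces} the vector $\Pi_{V}g$, since the effect of its message
is to add that vector to each neighbor's subspace.

Write $P_{v}$ for the probability whose log-odds are $2v\cdot Z$. There is an
absolute constant $c>0$ such that, whenever $|g|,|v|,|v^{\prime}|\leq\sqrt{2}$
and $v\neq v^{\prime}$,
\begin{equation}
\Pr\left[  |P_{v}-P_{v^{\prime}}|>c\,|v-v^{\prime}|\right]  >1/2. \label{gap}
\end{equation}
For each of $|v\cdot Z|$ and $|v^{\prime}\cdot Z|$ is at most $5$ with
probability at least $0.9$, while $|(v-v^{\prime})\cdot Z|>|v-v^{\prime}|/10$
with probability at least $0.9$. The logistic function has slope bounded away
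from zero on $[-10,10]$, so (\ref{gap}) follows.

\subsection{A Slow Conversation on a Path}

We start with a conversation in which each message unlocks the next. It is a
Gaussian counterpart of Aaronson's example for two agents \cite{aaronson}.
Similar chains of differences appear in \cite{krr}, and in Nesterov's lower
bound for first-order optimization \cite{nesterov}.

Let $n$ be even, let $e_{0},\ldots,e_{n}$ be the standard basis of
$\mathbb{R}^{n+1}$, and let $0<a\leq1/\sqrt{n}$. Put
\[
g_{k}=e_{0}+a(e_{1}+\cdots+e_{k}),\qquad g=g_{n}.
\]
Alice and Bob sit at the ends of a path with $q$ edges, and know the subspaces
\begin{align*}
V_{A}  &  =\spn\{e_{0},\ e_{1},\ e_{2}-e_{3},\ e_{4}-e_{5},\ \ldots
,\ e_{n-2}-e_{n-1}\},\\
V_{B}  &  =\spn\{e_{0},\ e_{1}-e_{2},\ e_{3}-e_{4},\ \ldots,\ e_{n-1}-e_{n}\}
\end{align*}
respectively. The agents between them know only $e_{0}$.

\begin{lemma}
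\label{chain}Let $1\leq k<n$ and $(k-1)q\leq t<kq$. At time $t$ every agent
announces one of $g_{0},\ldots,g_{k}$. One endpoint announces $g_{k}$ and the
other announces $g_{k-1}$.
\end{lemma}

\begin{proof}
Say Alice owns the odd indices and Bob the even ones. The vector $g-g_{j}$ is
orthogonal to $g_{0},\ldots,g_{j}$, and also to the initial subspace of the
owner of $j$. So an interior agent who has heard only vectors $g_{j}$ announces
the one with the highest index. Likewise, the owner of $j$ announces $g_{j}$
whenever it knows $g_{j}$ and has heard no higher index.

At time $0$ Alice announces $g_{1}$ and everyone else announces $g_{0}$.
Suppose inductively that $g_{k}$ first appears at time $(k-1)q$, announced by
its owner, while the other endpoint is announcing $g_{k-1}$. Then $g_{k}$
advances one edge per round, and neither endpoint changes its announcement
before time $kq$. At that time the other endpoint learns $g_{k}$. It already
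knows $g_{k-1}$ and $e_{k}-e_{k+1}$, so it now knows $e_{k}$, $e_{k+1}$, and
$g_{k+1}$. It therefore announces $g_{k+1}$.
\end{proof}

\begin{theorem}
For every $d$ and all sufficiently small $\varepsilon$, there is a prior for
which the endpoints of a path of length $d$ fail to $(\varepsilon,1/2)$-agree
in each of the first $\Omega(d/\varepsilon^{2})$ rounds.
\end{theorem}

\begin{proof}
Take $q=d$ and $a=1/\sqrt{n}$, where $n$ is the largest even integer below
$c^{2}/\varepsilon^{2}$. Since $|g_{k}-g_{k-1}|=a>\varepsilon/c$, Lemma
\ref{chain} and (\ref{gap}) show that the endpoints fail to
$(\varepsilon,1/2)$-agree at all times $t<(n-1)d$.
\end{proof}

\subsection{Many Slow Conversations at Once}

To match Theorem \ref{main}, we let one Bob hold this conversation with many
Alices. We will arrange that their signals are conditionally independent and
together contain all the information about $f$. Yet Bob will learn no more from
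all of the Alices than he would from one.

\begin{theorem}
\label{spider}Let $m\geq2$ and $q\geq1$, and let $G$ consist of $m$ paths of
length $q$ joined at a common endpoint, so that $N=mq+1$ and $d=2q$. For all
sufficiently small $\varepsilon$, there are conditionally independent signals
and side information with $\EX[f\mid X_{1},\ldots,X_{N}]=P^{\ast}$, such that
\[
\Pr[|E_{i,t}-P^{\ast}|>\varepsilon]>1/2
\]
for every agent $i$ throughout the first $\Omega(\sqrt{Nd}/\varepsilon)$ rounds.
\end{theorem}

\begin{proof}
In the path example, let
\[
w=a\sum_{j=1}^{n/2}(n-2j+1)(e_{2j-1}-e_{2j}).
\]
Then $w\in V_{B}$, and $w$ is orthogonal to $g$ and $e_{0}$. Also
$g+w\in V_{A}$, since its last coordinate is zero and its coordinates $2j$ and
$2j+1$ sum to zero for $1\leq j<n/2$. Writing $\kappa=na^{2}$, we have
$|g|^{2}=1+\kappa$ and $|w|^{2}=\kappa(n^{2}-1)/3$. Assume $n^{2}\geq6m$, and
choose $a$ so that
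\[
\kappa=\frac{3(m-1)}{n^{2}-3m+2}.
\]
Then $m/n^{2}\leq\kappa\leq1$ and $|w|^{2}=(m-1)|g|^{2}$.

Now work in the orthogonal sum $w^{\perp}\oplus\mathbb{R}^{m-1}$, with the same
vector $g\in w^{\perp}$. Let $w_{1},\ldots,w_{m}\in\mathbb{R}^{m-1}$ be the
vertices of a regular simplex centered at the origin, each of length $|w|$.
Then $\sum_{b}w_{b}=0$, and $w_{b}\cdot w_{b^{\prime}}=-|g|^{2}$ for
$b\neq b^{\prime}$. Let $J_{b}$ be the isometric embedding of
$\mathbb{R}^{n+1}$ that fixes $w^{\perp}$ and sends $w$ to $w_{b}$. The leaf of
path $b$ knows $J_{b}V_{A}$, the center knows $\sum_{b}J_{b}V_{B}$, and
everyone else knows $e_{0}$.

Leaf $b$ knows $J_{b}(g+w)=g+w_{b}$, and we designate $(g+w_{b})\cdot Z$ as its
signal. All other agents have constant signals. The vectors $g+w_{b}$ are
pairwise orthogonal, so the signals are conditionally independent. Their
average is $g$, so $P^{\ast}=P_{g}$, which is also the posterior given all of
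$Z$.

We claim that at every time, each agent on path $b$ knows the image under
$J_{b}$ of what its counterpart knows in the path example, and the center knows
$\sum_{b}J_{b}V$, where $V$ is what Bob knows. This is true initially. Suppose
it is true at time $t$. Since $J_{b}g=g$, each agent on path $b$ announces the
image of its counterpart's announcement. As for the center, $w\in V$ implies
\[
\sum_{b}J_{b}V=(V\cap w^{\perp})\oplus\spn\{w_{1},\ldots,w_{m}\}.
\]
The projection of $g$ onto this space is
$\Pi_{V\cap w^{\perp}}g=\Pi_{V}g$. That vector is Bob's announcement, and every
$J_{b}$ fixes it. So the claim is true at time $t+1$.

By Lemma \ref{chain}, at times $t<nq/2$ every announcement has the form
$J_{b}g_{k}$ with $k\leq n/2$. Its distance from $g$ is
\[
a\sqrt{n-k}\geq\sqrt{\kappa/2}\geq\frac{\sqrt{m}}{2n}.
\]
Let $n$ be the largest even integer below $c\sqrt{m}/(2\varepsilon)$. If
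$\varepsilon$ is below an absolute constant then $n^{2}\geq6m$, as we assumed.
By (\ref{gap}), the conclusion holds for
$nq/2=\Omega(q\sqrt{m}/\varepsilon)=\Omega(\sqrt{Nd}/\varepsilon)$ rounds.
\end{proof}

The same example shows that the rate in Theorem \ref{additive} is optimal for
logarithmic loss. The predictor $H=\frac{2}{m}\sum_{b}(g+w_{b})\cdot Z$ has
$L(H)=\Lambda^{\ast}$, and any $s$ of its terms have a sum of variance
$O(s/m)$. As in Lemma \ref{trim}, its load is therefore at most
$W=O(\sqrt{Nd})$. By Theorem \ref{spider} and Proposition \ref{basic}, the
regret is still $\Omega(\varepsilon^{2})$ after $\Omega(W/\varepsilon)$ rounds.

\section{Discussion\label{OPEN}}

We began with the worry that evidence passed from mouth to mouth will be
garbled along the way. For Bayesians whose conversations go both ways, the
damage is limited. Without ever showing one another their evidence, they
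extract nearly all of its value in a number of rounds at most linear in the
size of the population. Several questions remain.

\begin{itemize}
\item Is the factor $\sqrt{N}$ needed when there is no side information? The
example of Theorem \ref{spider} relies on the center knowing a great deal about
the noise in everyone's signals. Without such knowledge, could the time be
polynomial in $d$, $\log N$, and $1/\varepsilon$? Could the dependence on
$1/\varepsilon$ be logarithmic?

\item What if the question has more than two possible answers? The difficulty
is in Lemma \ref{trim}: the signals needed to separate two similar answers may
be overwhelmingly informative about a third.

\item What are the optimal bounds for directed networks, where the proof of
Lemma \ref{edge} no longer applies?

\item How many bits do two agents need in order to $(\varepsilon,1/2)$-agree,
if they may use any protocol \cite{aaronson}? Our lower bounds apply only to
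the standard protocol.
\end{itemize}

Finally, we have counted rounds and bits, but not thought. H\k{a}z\l{}a,
Jadbabaie, Mossel, and Rahimian \cite{hjmr} showed that Bayesian reasoning on
networks is computationally intractable in the worst case. So in the model
studied here, there is a real obstacle to pooling evidence by exchanging
opinions, but it lies in the computation and not in the length of the
conversation.

\end{document}
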